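# A short proof of the minimax lower bound for ℓ_p-stable estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Luo and Barber proved a general lower bound on the risk of estimators that satisfy an $\ell_p$-stability constraint. We derive a stronger bound from one covariance identity and one application of Hölder's inequality. The proof covers all $p\in[1,\infty]$ and all randomized, order-dependent, vector-valued estimators. It also shows that the logarithm in their bound can be removed for every $p>1$, and it gives the exact constant for $p=1$. We then give short proofs of their sharp average-case rates for bounded and heavy-tailed means.

## 1. The theorem

Let $\mathcal P$ be a class of distributions on $\mathcal X$ and let $\theta:\mathcal P\to\mathbb R^d$. An estimator is a measurable map $\hat\theta(x;\xi)$ of a sample $x\in\mathcal X^n$ and an independent random seed $\xi$. Norms are Euclidean.

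Put $N=n+1$. For $x\in\mathcal X^N$, let $x^{-i}$ be $x$ with its $i$th entry deleted. Throughout, $I$ and $J$ are uniform on $\{1,\dots,N\}$, independent of each other and of everything else. Following [1], an estimator is **$\ell_p$-stable with parameter $\beta<\infty$** if
$$
\Big(\mathbb E_{I,J,\xi}\,\big\|\hat\theta(x^{-I};\xi)-\hat\theta(x^{-J};\xi)\big\|^p\Big)^{1/p}\le\beta
\qquad\text{for every }x\in\mathcal X^N. \tag{1}
$$
For $p=\infty$, the left side is replaced by $\max_{i,j}\mathbb E_\xi\|\hat\theta(x^{-i};\xi)-\hat\theta(x^{-j};\xi)\|$. The case $p=1$ is called average-case stability.

The constrained minimax risk is
$$
R_{n,p}=\inf_{\hat\theta\text{ satisfying (1)}}\ \sup_{P\in\mathcal P}\ \mathbb E_{P^{\otimes n},\,\xi}\,\|\hat\theta-\theta(P)\|^2 .
$$
Let $R_n$ be the same infimum without the constraint. Given two distributions $P_0,P_1$, write $P_t=(1-t)P_0+tP_1$.

The main general lower bound of [1] is the following, stated after taking square roots.

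**Theorem A** (Chakraborty–Luo–Barber [1, Theorem 2]). *Let $p\in[1,\infty]$, let $P_0,P_1\in\mathcal P$, and put $\Delta=\|\theta(P_1)-\theta(P_0)\|$. Then $R_{n,p}\ge R_n$, and*
$$
2\sqrt{R_{n,p}}\ \ge\ \Delta-N\beta\,(1+\log n)^{1/p}. \tag{A1}
$$
*If $\theta$ is linear and $P_t\in\mathcal P$ for all $t\in[0,1]$, then for every $\eta\in[0,1/2]$,*
$$
2\sqrt{R_{n,p}}\ \ge\ (1-2\eta)\Delta-N\beta\,\min\Big\{\frac{1-2\eta+p/(2N)}{\eta^{1/p}},\ (2N)^{1/p}\Big\}. \tag{A2}
$$

The first entry of the minimum is read as $+\infty$ when $\eta=0$ or $p=\infty$.

### Previous work

The only proof of Theorem A that I know is the original one [1, Appendix D.2]. It symmetrizes the estimator and couples two samples through a pair of nested binomial variables. It then telescopes along a chain of hybrid datasets and estimates the resulting random harmonic sums. That last step takes two lemmas on binomial expectations and a moment inequality of Ahle [2]. The argument is run a second time to obtain a sharper bound for $p=1$ [1, Theorem 11].

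The revised version of [1] also has a shorter argument for a distributional variant of average-case stability [1, Theorem 10]. After symmetrization, it bounds the derivative of the estimator's mean along $P_t$ by $n\beta/(2t(1-t))$. I take the idea of differentiating along $P_t$ from there. That estimate does not give Theorem A: it has no dependence on $p$, and it is not integrable at the endpoints, which (A1) must reach.

The formula I use for the derivative is the classical score identity. It is also known as the Margulis–Russo formula and as the fingerprinting lemma; see [3, Lemma 9]. Correlating an estimator with a score, and comparing with an output that has not seen a given observation, is standard in lower bounds for differential privacy [3, 4]. The recent papers [5, 6] prove lower bounds for other notions of sensitivity.

### What is new

Define
$$
w(t)=\frac12\sum_{k=0}^{n-1}\big(t^k+(1-t)^k\big),\qquad H_n=\sum_{k=1}^n\frac1k .
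$$

**Theorem 1.** *Let $p\in[1,\infty]$ and $0\le s\le u\le1$. If $P_s,P_u\in\mathcal P$, then*
$$
2\sqrt{R_{n,p}}\ \ge\ \|\theta(P_u)-\theta(P_s)\|-N\beta\int_s^u w(t)^{1/p}\,dt .
$$

Here $\theta$ need not be linear, and the intermediate mixtures need not lie in $\mathcal P$. The two parts of Theorem A follow by choosing $[s,u]=[0,1]$ and $[s,u]=[\eta,1-\eta]$.

The proof rests on two observations.

1. The score identity can be written directly in terms of the differences that appear in (1). This is identity (3) below, and it holds for any estimator, symmetric or not.
2. The integrand in (3) vanishes when all $N$ observations come from the same mixture component. Keeping track of this event removes the endpoint singularity.

No symmetrization, coupling, hybrid chain or binomial estimate is needed.

Section 2 is the entire proof and uses no outside result. Sections 3 and 4 are supplements.

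## 2. The proof

### Proof of Theorem 1

Fix a stable estimator with maximal risk $\sigma^2<\infty$, and put
$$
f(x)=\mathbb E_\xi\,\hat\theta(x;\xi),\qquad m(t)=\int f\,dP_t^{\otimes n}.
$$
These integrals exist. Indeed, two samples that differ in one coordinate have the form $x^{-i},x^{-(i+1)}$, so changing one coordinate changes $\mathbb E_\xi\|\hat\theta\|$ by at most $N^2\beta$. This quantity is finite at some sample, so it is bounded.

By Jensen's inequality, $f$ satisfies (1), and the biases $\|m(s)-\theta(P_s)\|$ and $\|m(u)-\theta(P_u)\|$ are at most $\sigma$. Hence
$$
\|\theta(P_u)-\theta(P_s)\|\le2\sigma+\|m(u)-m(s)\|.
$$
It therefore suffices to prove that the polynomial $m$ satisfies
$$
\|m'(t)\|\le N\beta\,w(t)^{1/p}\qquad(0<t<1). \tag{2}
$$

**Step 1: an identity.** Draw $N$ independent pairs $(B_i,X_i)$, where the label $B_i$ is Bernoulli$(t)$ and $X_i\sim P_{B_i}$ given $B_i$. Put $T_i=f(X^{-i})$. Conditioning on the $n$ labels other than $B_i$ gives
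$$
m(t)=\mathbb E\,T_i=\sum_{b\in\{0,1\}^n}t^{|b|}(1-t)^{n-|b|}\int f\,d(P_{b_1}\otimes\dots\otimes P_{b_n}),
$$
where $|b|=\sum_j b_j$. Differentiation multiplies the term indexed by $b$ by $(|b|-nt)/(t(1-t))$. So, for every $i$,
$$
t(1-t)\,m'(t)=\sum_{j\ne i}\mathbb E\big[T_i(B_j-t)\big]=\sum_{j=1}^N\mathbb E\big[T_i(B_j-B_i)\big].
$$
The second equality holds because $B_i$ has mean $t$ and is independent of $T_i$.

Averaging over $i$ gives $t(1-t)m'(t)=N\,\mathbb E[T_I(B_J-B_I)]$. Adding the same equation with $I$ and $J$ exchanged gives
$$
\boxed{\,2t(1-t)\,m'(t)=N\,\mathbb E\big[(T_I-T_J)(B_J-B_I)\big].\,} \tag{3}
$$

**Step 2: Hölder's inequality.** Write $v=2t(1-t)$, so that $\mathbb P(B_I\ne B_J)\le v$. Let $A$ be the event that the $N$ labels are not all equal. Splitting according to the length $k$ of the initial run of equal labels,
$$
\mathbb P(A)=\sum_{k=1}^n\big(t^k(1-t)+(1-t)^kt\big)=v\,w(t). \tag{4}
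$$
Stability holds for every dataset, so it holds conditionally on the data and the labels. Thus $\|T_I-T_J\|\mathbf 1_A$ has $L^p$ norm at most $\beta\,\mathbb P(A)^{1/p}$.

Since $B_I\ne B_J$ implies $A$, identity (3) and Hölder's inequality give
$$
v\,\|m'(t)\|\le N\,\mathbb E\Big[\|T_I-T_J\|\mathbf 1_A\cdot\mathbf 1_{\{B_I\ne B_J\}}\Big]\le N\beta\,\big(v\,w(t)\big)^{1/p}\,v^{1-1/p}.
$$
This includes $p=\infty$, with $1/p=0$. Dividing by $v$ proves (2). ∎

### Proof of Theorem A

The bound $R_{n,p}\ge R_n$ holds by definition. From the definition of $w$, and from $\mathbb P(A)\le1$ in (4),
$$
\int_0^1w(t)\,dt=H_n,\qquad w(t)\le n,\qquad w(t)\le\frac1{2t(1-t)}\le\frac1{\min(t,1-t)}. \tag{5}
$$

Take $[s,u]=[0,1]$. Jensen's inequality gives $\int_0^1w^{1/p}\le H_n^{1/p}$, so
$$
2\sqrt{R_{n,p}}\ \ge\ \Delta-N\beta\,H_n^{1/p}. \tag{6}
$$
Since $H_n\le1+\log n$, this proves (A1).

For linear $\theta$, take $[s,u]=[\eta,1-\eta]$. On this interval $w\le\min(1/\eta,n)$, so
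$$
2\sqrt{R_{n,p}}\ \ge\ (1-2\eta)\Delta-N\beta\,(1-2\eta)\min\{\eta^{-1/p},\,n^{1/p}\}. \tag{7}
$$
Comparing the two minima entry by entry proves (A2). ∎

### The worst-case companion

For completeness, we recall the other general bound of [1], whose proof there is already immediate. Suppose that $\mathbb E_\xi\|\hat\theta(x;\xi)-\hat\theta(x';\xi)\|\le\beta$ whenever $x,x'$ differ in one coordinate. Changing coordinates one at a time gives $\|f(x)-f(x')\|\le\beta\,d_{\rm Ham}(x,x')$. Bounding the two biases by $\sigma$ as above,
$$
2\sigma\ge\|\theta(P)-\theta(Q)\|-\beta\,\mathbb E\,d_{\rm Ham}(X,X')
$$
for all $P,Q\in\mathcal P$ and every coupling $(X,X')$ of $P^{\otimes n}$ and $Q^{\otimes n}$. This is [1, Theorem 1].

Samples from $P_s$ and $P_u$ can be coupled with $\mathbb E\,d_{\rm Ham}\le n(u-s)$. So our Theorem 1, and with it Theorem A, also holds if the case $p=\infty$ is defined through Hamming neighbours.

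## 3. When the logarithm is needed

**Proposition 2.**

*(i) If $1<p<\infty$, then for all $P_0,P_1\in\mathcal P$,*
$$
2\sqrt{R_{n,p}}\ge\Delta-2^{1/p}\frac p{p-1}\,N\beta .
$$

*(ii) For $p=1$, the bound (6) is attained for every $n$, $\beta$ and $\Delta$. Namely, let $\mathcal X=\{0,1\}$ and $\mathcal P=\{\delta_0,\delta_1\}$, with $\theta(\delta_0)=0$ and $\theta(\delta_1)=\Delta$. Then*
$$
R_{n,1}=\tfrac14(\Delta-N\beta H_n)_+^2 .
$$

*Proof.* (i) By (5), $\int_0^1w^{1/p}\le2\int_0^{1/2}t^{-1/p}\,dt=2^{1/p}p/(p-1)$.

(ii) The lower bound is (6). For the upper bound we may decrease $\beta$, so assume $N\beta H_n\le\Delta$. On a sample with $k$ ones, output $a_k$, where
$$
a_0=\frac{\Delta-N\beta H_n}2,\qquad a_k-a_{k-1}=\frac{N^2\beta}{2k(N-k)}=\frac{N\beta}2\Big(\frac1k+\frac1{N-k}\Big)\quad(1\le k\le n).
$$
Suppose $x\in\{0,1\}^N$ has $k$ ones, with $1\le k\le n$. The outputs on $x^{-I}$ and $x^{-J}$ differ by $a_k-a_{k-1}$ with probability $2k(N-k)/N^2$, and agree otherwise. If $x$ is constant, they always agree. So the estimator satisfies (1) with $p=1$.

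The increments sum to $N\beta H_n$, so $a_n=\Delta-a_0$. The risk is therefore $a_0^2$ under both distributions. ∎

## 4. The sharp average-case rates

The other long average-case arguments in [1] concern bounded and heavy-tailed means. Theorem 1 supplies their stability lower bounds. For the upper bounds we keep the estimators of [1] and shorten the verification of stability. By scaling, we take the radius $r$ of [1] to be $1$.

### Bounded means

Let $\mathcal P$ be all distributions on $[-1,1]$, and let $\theta$ be the mean. We use the classical fact that $R_n=(1+\sqrt n)^{-2}$ for this class [7].

**Proposition 3.** *Let $n\ge1$.*

*(i) For every $p\in[1,\infty]$,*
$$
R_{n,p}\ge\tfrac4{27}\big(1-2^{1/p-1}N\beta\big)_+^3,
$$
*and the sample mean is $\ell_p$-stable with parameter $2^{1-1/p}/n$.*

*(ii) With universal constants, $R_{n,1}\asymp(1-n\beta)_+^3+1/n$.*

Part (i) locates the phase transition at $2^{1-1/p}/n$, as in [1, Theorem 4]. Part (ii) is the cubic law of [1, Theorem 6].

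*Proof.* (i) Put $b=2^{1/p-1}N\beta$ and assume $b<1$. Apply Theorem 1 with
$$
P_0=\delta_{-1},\qquad P_1=\delta_1,\qquad [s,u]=\Big[\frac{1-z}2,\frac{1+z}2\Big],\qquad z=\sqrt{\frac{1-b}3}.
$$
On this interval, (5) gives $w^{1/p}\le2^{1/p}/(1-z^2)$. Hence
$$
\sqrt{R_{n,p}}\ge z\Big(1-\frac b{1-z^2}\Big)\ge z(1-z^2-b)=2z^3,
$$
which is the stated lower bound.

For $x,y\in[-1,1]$ we have $|x-y|\le1-xy$, because $(1-x)(1+y)$ and $(1+x)(1-y)$ are nonnegative. So if $x\in[-1,1]^N$ has average $\mu$, then
$$
\mathbb E|x_I-x_J|\le1-\mu^2. \tag{8}
$$
The leave-one-out means are $y_i=\mu+(\mu-x_i)/n$. They satisfy $|y_I-y_J|\le2/n$ and, by (8), $\mathbb E|y_I-y_J|\le1/n$. Thus the $L^p$ norm of $y_I-y_J$ is at most $2^{1-1/p}/n$.

(ii) Put $\varepsilon=(1-n\beta)_+$. If $\varepsilon\ge2/n$, then $\beta\le1/n\le\varepsilon/2$, so (i) gives $R_{n,1}\ge\varepsilon^3/54$. Otherwise $\varepsilon^3\le2/n$. Together with $R_{n,1}\ge R_n\ge1/(4n)$, this proves the lower bound.

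For the upper bound, use the sample mean $\bar X$ if $n\beta\ge1$, and use $0$ if $n\beta<1/2$. In the remaining case, put
$$
\delta=\frac1{n\beta}-1\in(0,1],\qquad \tau=2\big(\sqrt\delta+n^{-1/2}\big),\qquad g(y)=y-\delta\,[y]_\tau,
$$
where $[y]_\tau$ is $y$ clipped to $[-\tau,\tau]$. The estimator is $g(\bar X)$. Since $\delta\le2\varepsilon$, its risk is at most
$$
2/n+2\delta^2\tau^2\lesssim1/n+\varepsilon^3 .
$$

The map $g$ is $1$-Lipschitz and has slope $1-\delta$ on $[-\tau,\tau]$. There are two cases.

- If $\mu^2\ge\delta$, then (8) gives $\mathbb E|g(y_I)-g(y_J)|\le(1-\delta)/n$.
- If $\mu^2<\delta$, then $|y_i|\le\sqrt\delta+2/n\le\tau$ for all $i$, and the smaller slope gives the same bound.

Finally, $(1-\delta)/n\le1/(n(1+\delta))=\beta$, so the estimator is stable. ∎

### Heavy-tailed means

Fix $q\ge1$. Let $\mathcal P$ be all distributions on $\mathbb R^d$ with $\mathbb E\|X\|^q\le1$, and let $\theta$ be the mean. Put $e_n=n^{-\min(1,\,2-2/q)}$.

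**Proposition 4.** *We have $R_{n,1}\asymp1$ if $\beta\le1/(2N)$, and $R_{n,1}\asymp e_n$ if $\beta\ge8/N$.*

This contains the rates of [1, Theorem 7(b)], where the thresholds are $1/(10n)$ and $24/n$.

*Proof.* **Lower bounds.** The class contains a copy of the bounded class. So Proposition 3(i) gives $R_{n,1}\ge1/54$ for $\beta\le1/(2N)$, while the zero estimator has risk at most $1$.

The same inclusion gives $R_n\ge1/(4n)$. Next, compare $\delta_0$ with the law that moves mass $1/(2n)$ from $0$ to a point of norm $(2n)^{1/q}$. Under both laws the sample is identically zero with probability at least $1/2$, and the means are $(2n)^{1/q-1}$ apart. Hence $R_n\ge(2n)^{2/q-2}/8$. Together these bounds give $R_{n,1}\ge R_n\gtrsim e_n$.

**The estimator.** Let $Y_i=X_i\mathbf 1\{\|X_i\|\le n^{1/q}\}$ if $q<2$, and $Y_i=X_i$ otherwise. The estimator of [1] is $2V/M$, where
$$
V=\sum_iY_i,\qquad M=\max\Big\{2n,\ \sum_i\|Y_i\|\Big\}.
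$$

**Stability.** Form $V$ and $M$ from $N$ points, and let $V_i,M_i$ be their values with point $i$ deleted. Then $\|V_i\|\le M_i$ and $0\le M-M_i\le\|Y_i\|$, so
$$
\Big\|\frac{V_i}{M_i}-\frac VM\Big\|=\Big\|\frac{V_i}{M_i}\cdot\frac{M-M_i}M-\frac{Y_i}M\Big\|\le\frac{2\|Y_i\|}M .
$$
The right sides sum to at most $2$. By the triangle inequality, $\mathbb E\|2V_I/M_I-2V_J/M_J\|\le8/N$.

**Risk.** This calculation is as in [1]. The moment condition gives
$$
\|\mathbb EY_1-\theta(P)\|^2\le e_n,\qquad \mathbb E\|Y_1\|^2\le ne_n,\qquad \mathbb E\|Y_1\|\le1 .
$$
So the average $\bar Y$ has risk at most $2e_n$. The estimator equals $\bar Y$ unless $\sum_{i\le n}\|Y_i\|>2n$, and this event has probability at most $e_n$ by Chebyshev's inequality. The estimator's error never exceeds $3$, so its risk is at most $11e_n$. ∎
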